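\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pr}[1]{\mathbf{P}\left[#1\right]}
\newcommand{\E}{\mathbf{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\tperc}{T_{\mathrm{perc}}}
\newcommand{\tdet}{T_{\mathrm{det}}}
\newcommand{\tbroad}{T_{\mathrm{bc}}}
\newcommand{\topic}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\noindent}

\begin{document}

\title{Mobile Geometric Graphs with Arbitrary Mobility:\\ Percolation and Broadcast}
\author{Claude}
\date{Autonomous unpublished manuscript}
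\maketitle

\begin{abstract}
Let the nodes of a supercritical random geometric graph in $\R^d$, $d\ge2$, move independently. The percolation time is the time until a given target joins the infinite component. Peres, Sinclair, Sousi and Stauffer bounded its tail for Brownian nodes. We treat every law of motion and every target path, with no Markov, mixing, moment or stationarity assumption. Up to logarithmic factors and an arbitrarily small change of density, the logarithm of the tail at $n$ observation times is given by a deterministic minimum cut in the space of trajectories. We also prove a bound with no logarithmic loss, which involves only the two-time marginals of the motion and gives the exact order of the exponent for every L\'evy process. Consequences include a second critical intensity, a model whose tail is $\exp(-n^{1-\lc/\lambda+o(1)})$, and the order of the broadcast time for a wide class of motions. The proofs rest on an iterated Peierls argument.

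\noindent MSC 2020 \emph{subject classifications.} Primary 60K35; Secondary 60D05, 60G55, 60G51, 82C43.
\end{abstract}

\section{Introduction}

Join two points of a Poisson process of intensity $\lambda$ in $\R^d$ whenever their distance is at most $1$. Above a critical intensity $\lc$ this graph has an infinite component, which a given point still misses with positive probability. If the nodes move, the point gets further chances, and the \emph{percolation time} $\tperc$ is the time until one of them succeeds. For Brownian nodes, Peres, Sinclair, Sousi and Stauffer~\cite{PSSS} proved that
\[
\pr{\tperc>t}\le\exp\big(-ct/\log^{3+6/d}t\big).
\]
They also observed that there is no agreed model for how the nodes of a network move. Their proof depends on the Markov property and on the smoothness of the heat kernel.

In this paper we solve the problem for all models of independent motion at once. We first define the model and state the results. Earlier work is discussed in Section~\ref{sec:related}.

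\topic{The model}
Throughout, $d\ge2$ and $\lambda>\lc$. The \emph{motion} is an arbitrary c\`adl\`ag process $\zeta$ in $\R^d$ with $\zeta(0)=0$, defined on a probability space $\Omega$. A \emph{trajectory} is a pair $w=(x,\omega)$ in $W=\R^d\times\Omega$. Its position at time $s$ is $w(s)=x+\zeta(s,\omega)$. Let $\mu$ be the product of Lebesgue measure and the probability measure on $\Omega$. The \emph{nodes} are the points of a Poisson process on $W$ of intensity $\lambda\mu$. The map $w\mapsto w(s)$ sends $\mu$ to Lebesgue measure, so at each time the positions form a Poisson process of intensity $\lambda$. The graph $G_s$ joins two nodes if their distance at time $s$ is at most $1$.

A \emph{target} is a c\`adl\`ag path $g$. It is deterministic unless we say otherwise, and a random target is always independent of the nodes. The target is \emph{detected} at time $s$ if some node is within distance $1$ of $g(s)$. It is \emph{connected} if some such node lies in an infinite component of $G_s$. The first times at which these occur are $\tdet$ and $\tperc$. For a finite set $S$ of times, write $n=|S|$ and
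\[
I(g,S)=-\log\pr{\text{the target is not connected at any time in }S}.
\]
Thus $\pr{\tperc>t}\le e^{-I(g,S)}$ whenever $S\subset[0,t]$. We put $S_n=\{0,\dots,n-1\}$.

\topic{Statement of results}
{\bf Percolation.}\ \ A \emph{deletion rule} is a measurable function $\varphi:W\to[0,1]$, read as the probability of deleting a trajectory. Its \emph{cost} is $\mu(\varphi)=\int\varphi\,d\mu$. Its \emph{deficit} in a cube $K$ at time $s$ is the fraction of the density that it removes there:
\[
D_\varphi(s,K)=\frac1{\vol K}\int\varphi(w)\,\one\{w(s)\in K\}\,d\mu(w).
\]
Let $Q(x)=x+[-\frac12,\frac12)^d$, and call the cubes $Q(z)$, $z\in\Z^d$, \emph{grid cubes}. We say that $\varphi$ builds an \emph{$\epsilon$-wall} around $x$ at time $s$ if every unbounded curve from $x$ meets the closure of a grid cube whose deficit at time $s$ is at least $\epsilon$. Define
\[
U_\epsilon(g,S)=\inf\{\mu(\varphi):\ \varphi\text{ builds an $\epsilon$-wall around $g(s)$ at each time }s\in S\}.
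\]
This minimum cut depends only on $g$ and on the law of $\zeta$. It involves no percolation.

Removing a fraction $\epsilon_*=1-\lc/\lambda$ of the nodes makes the graph critical. Fix
\[
0<a<\epsilon_*<b\le1 .
\]
Unless we say otherwise, positive constants $c,C$ depend only on $d,\lambda,a,b$. In particular, they do not depend on the motion or the target.

\begin{theorem}\label{thm:cut}
For every motion, every target $g$ and every set $S$ of $n\ge2$ times,
\[
\frac{c\,U_a(g,S)}{(\log n)^{2d}}\le I(g,S)\le C\,U_b(g,S)\,(\log n)^d .
\]
\end{theorem}

For a fixed motion and target, $\limsup_n\log U_\epsilon(g,S_n)/\log n$ is monotone in $\epsilon$. So for all but countably many $\lambda>\lc$, its value at $\epsilon_*$ equals the tail exponent $\limsup_n\log I(g,S_n)/\log n$. The same holds for lower limits.

For the target that best avoids the infinite component, a single cube can replace the wall, and the estimate becomes sharper. Let
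\[
V_\epsilon(g,S)=\inf\{\mu(\varphi):\ D_\varphi(s,Q(g(s)))\ge\epsilon\text{ for all }s\in S\},
\qquad V_\epsilon(S)=\inf_gV_\epsilon(g,S).
\]
Both $U_\epsilon$ and $V_\epsilon$ lie in $[\epsilon,n]$. At $\epsilon=1$ we get $V_1(g,S)=\E\vol\bigcup_{s\in S}Q(g(s)-\zeta(s))$. This is the expected volume of a sausage, the quantity that governs detection~\cite{PSSS}.

\begin{theorem}\label{thm:best}
For every motion, every target $g$ and every set $S$ of $n\ge1$ times,
\[
c\,V_a(S)\le I(g,S)\le C\,V_b(g,S)\,\log^d\Big(2+\frac n{V_b(g,S)}\Big).
\]
Consequently $c\,V_a(S)\le\inf_gI(g,S)\le C\,V_b(S)\log^d(2+n/V_b(S))$.
\end{theorem}

This decides when the tail is exponential for all targets. Let $\epsilon_0$ be the infimum of those $\epsilon\in(0,1]$ for which $\liminf V_\epsilon(S_n)/n>0$, with $\epsilon_0=1$ if there are none. Put $\lambda_{\exp}=\lc/(1-\epsilon_0)\in[\lc,\infty]$.

\begin{corollary}\label{cor:second}
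For every motion, $\liminf_n\frac1n\inf_gI(g,S_n)$ is positive if $\lambda>\lambda_{\exp}$, and is zero if $\lc<\lambda<\lambda_{\exp}$.
\end{corollary}

\par\medskip\noindent
{\bf Explicit tails.}\ \ The \emph{concentration function} of the motion is
\[
q(s,u)=\sup_{x\in\R^d}\pr{|\zeta(u)-\zeta(s)-x|<1}.
\]
When $\zeta$ has stationary increments, we put $\Gamma(t)=\int_0^tq(0,u)\,du$.

\begin{theorem}\label{thm:green}
There are $c,C$, depending only on $d$ and $\lambda$, such that the following hold for all $t>0$.
\begin{enumerate}
\item[(i)] For every motion and every target, deterministic or random,
\[
\pr{\tperc>t}\le\exp\Big(-c\,t^2\Big/\int_0^t\!\!\int_0^tq(s,u)\,ds\,du\Big).
\]
If $\zeta$ has stationary increments, then $\pr{\tperc>t}\le e^{-ct/\Gamma(t)}$.
\item[(ii)] Let $\zeta$ be any L\'evy process. Suppose that the target is an independent copy of $\zeta$, or that $\zeta$ is symmetric and the target does not move. Then
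\[
e^{-Ct/\Gamma(t)}\le\pr{\tdet>t}\le\pr{\tperc>t}\le e^{-ct/\Gamma(t)} .
\]
\end{enumerate}
\end{theorem}

For Brownian motion, (ii) gives the orders $t/\log t$ for $d=2$ and $t$ for $d\ge3$ that were conjectured in~\cite{SS}. Part (i) is also sharp for non-Markovian motions such as fractional Brownian motion; see Remark~\ref{rem:examples}.

Beyond L\'evy processes, percolation can be much slower than detection, and the exponent can depend on the intensity.

\begin{corollary}\label{cor:hurst}
Let each node draw a Hurst index uniformly from $(0,1/d)$ and then perform fractional Brownian motion with that index. For the target $g\equiv0$,
\[
I(0,S_n)=n^{1-\lc/\lambda+o(1)}\qquad\text{as }n\to\infty .
\]
\end{corollary}

\begin{remark}\rm
We do not identify leading constants. The upper bounds on $I$ in Theorems~\ref{thm:cut} and~\ref{thm:best} concern finite sets of times. Theorem~\ref{thm:green} holds in continuous time.
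\end{remark}

Here is the idea behind the lower bounds on $I$. If the target is not connected at some time, this failure has a \emph{witness}, such as a contour of bad blocks. We discard the trajectories that pass through the witness, and no others. We then choose a new time, earlier or later, at which the discarded trajectories account for little of the density. The remaining nodes are supercritical at that time, so a second failure needs a second witness, independent of the first. A witness has probability exponentially small in the mass that it makes us discard. The procedure can stop only when the discarded trajectories form a cut.

\par\medskip\noindent
{\bf Broadcast.}\ \ Consider the model on the torus $\R^d/N\Z^d$, where $N$ is an integer. One node holds a message. At each of the times $0,1,2,\dots$ the message spreads through every component that contains it. Let $\tbroad$ be the first time at which all nodes have it. Let $q_N$ be the concentration function of $\zeta$ modulo $N\Z^d$, let $\Gamma_N(t)=\sum_{u=0}^{t-1}q_N(0,u)$, and let $\zeta'$ be an independent copy of $\zeta$. We write $B(x,r)$ for the closed Euclidean ball, and w.h.p.\ for ``with probability tending to $1$ as $N\to\infty$''.

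\begin{theorem}\label{thm:broadcast}
There are $c,C$, depending only on $d$ and $\lambda$, such that for every motion with stationary increments and all integers $1\le t=t(N)\le N^{1/4}$:
\begin{enumerate}
\item[(i)] if $t\ge C\,\Gamma_N(t)\log N$, then $\tbroad\le2t$ w.h.p.;
\item[(ii)] if $\E\vol\bigcup_{u=0}^{t-1}B(\zeta'(u)-\zeta(u),1)\le c\log N$, then $\tbroad\ge t$ w.h.p.
\end{enumerate}
\end{theorem}

For example, $\tbroad=\Theta(\log N)$ w.h.p.\ whenever $\sum_uq(0,u)<\infty$ and $\zeta(1)$ has a finite moment of some positive order; see Remark~\ref{rem:broadcast}.

\section{Motivation and related work}\label{sec:related}

Models of mobile networks use many kinds of motion, including straight lines, heavy-tailed jumps, motion with long memory, and mixtures of fast and slow nodes. The dynamic Boolean model of van den Berg, Meester and White~\cite{BMW} already allowed general motions with stationary increments. Detection can be studied at this level of generality because it concerns one node at a time. See Liu et al.~\cite{Liu} and Konstantopoulos~\cite{Konst} for straight-line motion, and Peres and Sousi~\cite{PS} for the best target among Brownian nodes. Percolation concerns many nodes together, and the earlier results known to us treat specific Markovian motions.

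Sinclair and Stauffer~\cite{SS} introduced the \emph{percolation time} and proved the bound $\exp(-ct^{d/(d+2)})$ for Brownian nodes. The bound of~\cite{PSSS} quoted above combines a multi-scale density estimate with a coupling to a fresh Poisson process of slightly smaller intensity. Multi-scale arguments of this type also appear in~\cite{KS,St}. Gracar and Grauer~\cite{GG} treat scale-free graphs on Brownian nodes. Gracar, Jahnel, L\"uchtrath and Vu~\cite{GJLV} study random radii and $\alpha$-stable motion.

For the \emph{broadcast time} of Brownian nodes, the upper bound in~\cite{PSSS} is $O(\log N(\log\log N)^{3+6/d})$. Srinivasan, Dhara and Honnappa~\cite{SDH} recently obtained $O(\log N(\log\log N)^2)$, in our units and with transmission in continuous time. They work on compact manifolds and allow bounded interacting drifts, which our results do not cover.

Several ingredients of our proofs have precedents. The step of discarding inspected trajectories and thinning the rest is used in~\cite{SDH}, where it yields a tail bound with exponent $t^{1/3}$ for $d\ge3$. What we add is to charge only for a witness of each failure, and to let the witnesses determine the next time. The resulting tree of disjoint witnesses is a relative of the van den Berg--Kesten inequality~\cite{BK} and of the container algorithm of Kleitman and Winston~\cite{KW}. The block construction is that of Penrose and Pisztora~\cite{PP}. Lemma~\ref{lem:capacity} is a variant of the occupation-time bound for the Wiener sausage in~\cite{PSSS}. The outline of Section~\ref{sec:broadcast} also comes from~\cite{PSSS}.

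\section{Percolation time}\label{sec:percolation}

In this section we prove Theorems~\ref{thm:cut} and~\ref{thm:best}. Write $\Lambda(x,L)=x+[-L,L)^d$. Diameters are measured in the supremum norm. For a deletion rule $\varphi$, let $\tau_y\varphi(x,\omega)=\varphi(x-y,\omega)$. Then
\begin{equation}\label{eq:shift}
\mu(\tau_y\varphi)=\mu(\varphi),\qquad D_{\tau_y\varphi}(s,K+y)=D_\varphi(s,K).
\end{equation}
We identify a measurable set $\cD\subset W$ with its indicator. Each node is given an independent mark $(\xi,Y)$, uniform on $[0,1]\times Q(0)$. A point $x$ is \emph{joined} to a node at time $s$ if some path of $G_s$ leads to that node from a node within distance $1$ of $x$.

The argument uses three propositions, which are proved in Sections~\ref{sec:witness}--\ref{sec:spread}. The first holds for any Poisson process.

\begin{proposition}\label{pro:witness}
Let $F$ be an event and let $M,\kappa>0$. Suppose that for each measurable $\cD\subset W$ with $\mu(\cD)<M$ there is a countable family of events $E_j$, measurable sets $A_j\subset W\setminus\cD$ and numbers $m_j\ge\max(1,\mu(A_j))$ such that $E_j$ is determined by the marked nodes in $A_j$, and
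\[
F\subset\bigcup_jE_j\ \text{ a.s.},\qquad\sum_j\pr{E_j}e^{\kappa m_j}\le1 .
\]
Then $\pr F\le e^{-\kappa M}$.
\end{proposition}

We call the events $E_j$ \emph{witnesses} and the numbers $m_j$ their \emph{weights}.

The second proposition supplies witnesses. Given an integer $k$, divide each grid cube into $k^d$ \emph{cells} of side $1/k$. Given $\cD\subset W$ and a time $s$, call a cell $K$ \emph{depleted} if $D_\cD(s,K)\ge a$. Given also $x\in\R^d$ and $L\ge1$, define the \emph{blocks} $\Lambda_z=\Lambda(x+Lz,L)$ for $z\in\Z^d$. A block is \emph{fresh} if it meets no depleted cell. Put
\[
A_z=\{w\notin\cD:\ w(s)\text{ lies in a cell that meets }\Lambda_z\},
\qquad\text{so that }\mu(A_z)\le(4L)^d .
\]

\begin{proposition}\label{pro:blocks}
There are integers $k$ and $L_0\ge4$, and constants $\theta,c_0\in(0,1)$, depending only on $d,\lambda,a$, with the following property. For all $\cD,s,x$ and $L\ge L_0$ one can define an event ``$\Lambda_z$ is good'' for each fresh block, and an event ``$x$ is attached'' if $\Lambda_0$ is fresh, so that:
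\begin{enumerate}
\item[(i)] these events are determined by the marked nodes in $A_z$ and in $A_0$, respectively;
\item[(ii)] $x$ is attached with probability at least $\theta$, a fresh block is bad (not good) with probability at most $e^{-c_0L}$, and disjoint fresh blocks are good independently;
\item[(iii)] if $x$ is attached and $0=z_0,\dots,z_m$ is a nearest-neighbor path in $\Z^d$ whose blocks are fresh and good, then at time $s$ the point $x$ is joined to a node within distance $1$ of $\Lambda_{z_m}$.
\end{enumerate}
\end{proposition}

The third proposition turns a deficit in a unit cube into a large subcritical region.

\begin{proposition}\label{pro:spread}
There is $\lambda''<\lc$, depending only on $d,\lambda,b$, with the following property. For each deletion rule $\varphi$ and each integer $R\ge1$ there is a rule $\psi$ with $\mu(\psi)\le CR^d\mu(\varphi)$ such that, whenever $D_\varphi(s,Q(x))\ge b$, the nodes not deleted by $\psi$ have intensity at most $\lambda''$ throughout $\Lambda(x,R)$ at time $s$.
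\end{proposition}

In both proofs below, $F$ is the event that the target is not connected at any time in $S$. The nodes deleted by a rule $\psi$ and the surviving nodes form independent Poisson processes. Hence
\begin{equation}\label{eq:delete}
\pr F\ge e^{-\lambda\mu(\psi)}\,\pr{F\text{ holds for the surviving nodes}} .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:best}}]
\emph{Lower bound.} Let $M=k^{-d}V_a(S)$ and suppose that $\mu(\cD)<M$. We claim that at some time $s\in S$ no cell is depleted. If not, choose a depleted cell $K_s$ for each $s\in S$, and let
\[
\varphi=\max\big\{\tau_y\cD:\ y\in k^{-1}\{0,\dots,k-1\}^d\big\}.
\]
The cells $K_s+y$ tile a unit cube. By \eqref{eq:shift}, the deficit of $\varphi$ in this cube at time $s$ is at least $a$. So $V_a(S)\le\mu(\varphi)\le k^d\mu(\cD)<V_a(S)$, a contradiction.

Fix such an $s$ and take $x=g(s)$. Every block is fresh. We use only the sites $z$ of the plane $\Z^2\times\{0\}^{d-2}$, and we call a site good or bad as its block is. On $F$, Proposition~\ref{pro:blocks}(iii) shows that either $x$ is not attached, or no infinite nearest-neighbor path of good sites starts at the origin.

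In the second case, by planar duality, either the origin is bad or it is surrounded by a $*$-circuit of bad sites. (Here diagonal steps are allowed.) In either event there is a self-avoiding $*$-path $\gamma$ of $m\ge1$ bad sites that starts at a point $(j,0)$ with $0\le j<m$. There are at most $m8^m$ such paths with $m$ sites. Each has at least $m/4$ sites that are congruent modulo $2$, and the blocks of these sites are disjoint. So all sites of $\gamma$ are bad with probability at most $e^{-c_0Lm/4}$.

Our witnesses are:
\begin{itemize}
\item ``$x$ is not attached'', with set $A_0$ and weight $(4L)^d$;
\item for each $\gamma$, ``all sites of $\gamma$ are bad'', with set $\bigcup_{z\in\gamma}A_z$ and weight $m(4L)^d$.
\end{itemize}
With $\kappa=\theta/(2(4L)^d)$, the sum in Proposition~\ref{pro:witness} is at most
\[
(1-\theta)e^{\theta/2}+\sum_{m\ge1}m\big(8e^{1/2}e^{-c_0L/4}\big)^m .
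\]
The first term is less than $1$, and the second tends to $0$ as $L\to\infty$. Fix a constant $L$ for which the total is at most $1$. Then $I(g,S)\ge\kappa k^{-d}V_a(S)$.

\emph{Upper bound.} Let $v=V_b(g,S)$, and take a rule $\varphi$ of cost at most $2v$ with $D_\varphi(s,Q(g(s)))\ge b$ for all $s\in S$. Let $\psi$ be given by Proposition~\ref{pro:spread}. By Lemma~\ref{lem:sub}, at each time in $S$ the surviving nodes connect the target with probability at most $Ce^{-cR}$. Choose $R=\lceil C_1\log(2+n/v)\rceil$, with $C_1$ so large that this probability is at most $\min(1/2,v/n)$.

The events of not being connected are decreasing. By the Harris inequality, they all hold with probability at least $e^{-2v}$. Now \eqref{eq:delete} gives $I(g,S)\le CR^dv+2v$. For the last assertion of the theorem, choose $g$ with $V_b(g,S)\le2V_b(S)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cut}}]
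\emph{Lower bound.} A single time already gives $I(g,S)\ge c$, because $\lambda>\lc$. Since $U_a\le n$, we may assume that $n$ is large.

We first dispose of large finite components. Let $\mathcal H$ be the event that, for all $s\in S$ and all $j\ge0$, the cube $\Lambda(g(s),2^jn^2)$ is regular for $G_s$ in the sense of Lemma~\ref{lem:super}. That lemma gives $\pr{\mathcal H^{\mathrm c}}\le e^{-n}$. On $\mathcal H$, the main component of each of these cubes has large enough diameter to be part of the main component of the next. Hence, on $\mathcal H$, the target is connected at time $s\in S$ as soon as it is joined to a node outside $\Lambda(g(s),n^2)$.

Let $L=\lceil C_2\log n\rceil\ge L_0$, with $C_2$ so large that $(2n^2+5)^de^{-c_0L}\le\theta/2$. Let $M=(7kL)^{-d}U_a(g,S)$. Given $\cD$ with $\mu(\cD)<M$, put
\[
\varphi=\max\{\tau_y\cD:\ y\in k^{-1}\Z^d,\ |y|_\infty\le3L\}.
\]
Then $\mu(\varphi)<U_a(g,S)$. So there are a time $s\in S$ and an unbounded curve $\sigma$ from $x=g(s)$ that avoids every grid cube $Q$ with $D_\varphi(s,Q)\ge a$.

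Let $\mathcal Z$ be the set of $z\in\Z^d$ for which the closed cube $x+Lz+[-L/2,L/2]^d$ meets $\sigma$. This set is infinite and contains $0$. It is also nearest-neighbor connected, because $\sigma$ is connected and the cubes that contain any given point form a nearest-neighbor connected family.

The block of each $z\in\mathcal Z$ is fresh. Indeed, a depleted cell $K$ that meets $\Lambda_z$ would be within supremum distance $3L/2$ of a point of $\sigma$. Let $Q$ be the grid cube containing that point. Every cell of $Q$ has the form $K+y$ with $y\in k^{-1}\Z^d$ and $|y|_\infty\le3L$. By \eqref{eq:shift} we would get $D_\varphi(s,Q)\ge a$, contrary to the choice of $\sigma$.

Choose a self-avoiding path in $\mathcal Z$ from $0$, stopped when it first reaches $\{|z|_\infty=n^2+2\}$. It has at most $(2n^2+5)^d$ sites. By Proposition~\ref{pro:blocks}(iii), on $F\cap\mathcal H$ either $x$ is not attached or some site of this path is bad. Take these events as witnesses, each with weight $(4L)^d$. Their probabilities sum to at most $1-\theta/2$. So Proposition~\ref{pro:witness} applies to $F\cap\mathcal H$ with $\kappa=\theta/(2(4L)^d)$, and it gives
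\[
\pr F\le e^{-n}+\exp\big(-c\,U_a(g,S)/L^{2d}\big).
\]
Since $U_a\le n$, the right side is at most $2\exp(-c\,U_a(g,S)/(\log n)^{2d})$. The factor $2$ is removed by decreasing $c$ and using the bound $I(g,S)\ge c$ noted at the start.

\emph{Upper bound.} Take a rule $\varphi$ of cost at most $2U_b(g,S)\le2n$ that builds the required $b$-walls. At any one time, the deficits of all grid cubes sum to $\mu(\varphi)$. So at most $2n/b$ of them have deficit at least $b$.

Let $\psi$ be given by Proposition~\ref{pro:spread}, and suppose that the surviving nodes connect the target at time $s\in S$. Then some unbounded polygonal curve from $g(s)$ runs through surviving nodes in steps of length at most $1$. It meets the closure of a grid cube $Q(z)$ of deficit at least $b$. So an infinite path of surviving nodes starts in $\Lambda(z,2)$.

By Lemma~\ref{lem:sub} and a union bound over $s$ and $z$, this happens with probability at most $Cn^2e^{-cR}$. That is at most $1/2$ for $R=\lceil C_3\log n\rceil$ with $C_3$ large. Now \eqref{eq:delete} gives $I(g,S)\le CR^dU_b(g,S)+\log2$, and $U_b\ge b$.
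\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:second}}]
The quantity $V_\epsilon$ increases with $\epsilon$. If $\lambda>\lambda_{\exp}$, apply Theorem~\ref{thm:best} with $a\in(\epsilon_0,\epsilon_*)$. If $\lambda<\lambda_{\exp}$, apply it with $b\in(\epsilon_*,\epsilon_0)$, and note that $y\log^d(2+1/y)\to0$ as $y\to0$.
\end{proof}

\subsection{Witnesses}\label{sec:witness}

\begin{proof}[\textbf{Proof of Proposition~\ref{pro:witness}}]
We build a deterministic rooted tree. Each vertex carries a set $\cD$ and a number $m\ge\mu(\cD)$, and the root carries $\emptyset$ and $0$. A vertex with $m\ge M$ is a leaf. Any other vertex has one child for each witness $E_j$ provided for its set $\cD$. This child carries $\cD\cup A_j$ and $m+m_j$, and the edge to it is labeled by $E_j$. Since $m_j\ge1$, the depth of the tree is at most $M+1$.

If $F$ occurs, then almost surely we can walk from the root to a leaf along edges whose events all occur. The sets $A_j$ along a branch are disjoint, so the events along it are independent. The weights along a branch sum to at least $M$. Therefore
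\[
\pr F\le\sum_{\text{leaves}}\ \prod_{\text{branch}}\pr{E_j}
\le e^{-\kappa M}\sum_{\text{leaves}}\ \prod_{\text{branch}}\pr{E_j}e^{\kappa m_j}.
\]
The last sum is at most $1$, by the hypothesis and induction on the depth.
\end{proof}

\subsection{Blocks}\label{sec:blocks}

\begin{proof}[\textbf{Proof of Proposition~\ref{pro:blocks}}]
Let $\lambda'=(1-a)\lambda>\lc$. Choose $k$ so large that $\rho=1-2\sqrt d/k$ is positive and $\lambda'\rho^d>\lc$.

Consider a cell $K$ whose deficit $D=D_\cD(s,K)$ is less than $a$. The number of nodes outside $\cD$ that lie in $K$ at time $s$ is Poisson with mean $\lambda(1-D)\vol K$. Keep those whose mark satisfies $\xi\le(1-a)/(1-D)$. For each node kept, place a \emph{shadow} at the center of $K$ plus $Y/k$.

Different cells use disjoint sets of trajectories. So the shadows form a homogeneous Poisson process of intensity $\lambda'$ on the union of the cells that are not depleted. Each shadow is within $\sqrt d/k$ of its node. Hence two shadows within distance $\rho$ of each other belong to adjacent nodes, and a shadow within distance $\rho$ of $x$ belongs to a node within distance $1$ of $x$.

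In each fresh block, form the graph on the shadows with connection distance $\rho$. Call the block \emph{good} if it is regular for this graph in the sense of Lemma~\ref{lem:super}. Call $x$ \emph{attached} if some component of the graph in $\Lambda_0$ has diameter at least $L/4$ and contains a shadow within distance $\rho$ of $x$. Property (i) is then clear.

Let $\theta>0$ be the probability that, for a Poisson process of intensity $\lambda'$ on $\R^d$ with connection distance $\rho$, the point $x$ is within distance $\rho$ of an infinite component. On that event, a path that starts near $x$ leaves $\Lambda_0$, and its initial part inside $\Lambda_0$ has diameter at least $L-2\ge L/4$. So $x$ is attached with probability at least $\theta$. The rest of (ii) follows from Lemma~\ref{lem:super} and the independence of a Poisson process on disjoint sets.

For (iii), note first that if $\Lambda_0$ is good, then the component that attaches $x$ is its main component. Now let $z,z'$ be neighbors with good blocks. The main component of $\Lambda_z$ contains a path that crosses $\Lambda_z$ in the direction $z'-z$. A final part of this path lies in $\Lambda_z\cap\Lambda_{z'}$ and has diameter at least $L-2\ge L/4$. It therefore belongs to the main component of $\Lambda_{z'}$. Applying this along $z_0,\dots,z_m$, and replacing shadows by their nodes, proves (iii).
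\end{proof}

\subsection{Spreading a deficit}\label{sec:spread}

\begin{proof}[\textbf{Proof of Proposition~\ref{pro:spread}}]
Choose an integer $m$ with $b'=b(1-1/m)^d>\epsilon_*$, and put $\lambda''=\lambda(1-b')<\lc$. With $K_m=[-m/2,m/2]^d$, define
\[
\varphi_1=\max\{\tau_z\varphi:\ z\in\Z^d,\ |z|_\infty\le R+m\},
\qquad\psi=m^{-d}\int_{K_m}\tau_y\varphi_1\,dy .
\]
Then $\mu(\psi)=\mu(\varphi_1)\le CR^d\mu(\varphi)$. At time $s$, the nodes deleted by $\psi$ have intensity $\lambda D_{\varphi_1}(s,y+K_m)$ at the point $y$.

Suppose that $D_\varphi(s,Q(x))\ge b$ and $y\in\Lambda(x,R)$. The cube $y+K_m$ contains at least $(m-1)^d$ of the cubes $Q(x+z)$, $z\in\Z^d$, and these all have $|z|_\infty\le R+m$. By \eqref{eq:shift}, $\varphi_1$ has deficit at least $b$ in each of them. So $D_{\varphi_1}(s,y+K_m)\ge b'$, as required.
\end{proof}

\section{Explicit tails}\label{sec:explicit}

From now on we take $a=\epsilon_*/2$ when applying the lower bound of Theorem~\ref{thm:best}.

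\begin{lemma}\label{lem:capacity}
For any times $s_1,\dots,s_n$, not necessarily distinct, and any $\epsilon\in(0,1]$,
\[
V_\epsilon(\{s_1,\dots,s_n\})\ge\frac{c\,\epsilon^2n^2}{\sum_{i,j}q(s_i,s_j)},
\]
where $c>0$ depends only on $d$.
\end{lemma}

\begin{proof}
Fix $g$, and let $B_i=\{w:w(s_i)\in Q(g(s_i))\}$. A unit cube is covered by a bounded number of open unit balls, so
\[
\mu(B_i\cap B_j)=\int_{Q(g(s_i))}\pr{y+\zeta(s_j)-\zeta(s_i)\in Q(g(s_j))}dy\le Cq(s_i,s_j).
\]
Suppose that $\int_{B_i}\varphi\,d\mu\ge\epsilon$ for all $i$. The Cauchy--Schwarz inequality and $\varphi^2\le\varphi$ give
\[
(\epsilon n)^2\le\Big(\int\varphi\sum_i\one_{B_i}\,d\mu\Big)^2\le\mu(\varphi)\sum_{i,j}\mu(B_i\cap B_j).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:green}}]
(i) By conditioning, we may assume that the target is deterministic. Choose $s_1,\dots,s_n$ independently and uniformly in $[0,t]$. The mean of $n^{-2}\sum_{i,j}q(s_i,s_j)$ is at most $1/n+t^{-2}\iint q$, so some choice of times satisfies this bound. Apply Theorem~\ref{thm:best} and Lemma~\ref{lem:capacity} to that choice, and let $n\to\infty$. For stationary increments, $\iint q\le2t\,\Gamma(t)$.

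(ii) Only the first inequality remains to be proved. Let $X,X'$ be independent with the same law. Tile $\R^d$ by cubes of side $1/d$, indexed by $\Z^d$, and let $p_z$ be the probability that $X$ lies in cube $z$. If $|X+X'-x|<1$, then the sum of the indices of $X$ and $X'$ lies in a set of bounded size that depends only on $x$. By Cauchy--Schwarz,
\[
\pr{|X+X'-x|<1}\le C\sum_zp_z^2\le C\,\pr{|X-X'|\le1}.
\]
Take $X=\zeta(u/2)$, so that $X+X'$ has the law of $\zeta(u)$. With $\tilde\zeta=\zeta'-\zeta$, integration over $u$ gives
\begin{equation}\label{eq:sym}
\Gamma(t)\le C\int_0^t\pr{|\tilde\zeta(u)|\le1}du .
\end{equation}

Let $Z=g-\zeta$ and $J=\int_0^{2t}\pr{|Z(u)|\le1}du$. In both cases of the theorem, $Z$ is a L\'evy process. In the first case it has the law of $\tilde\zeta$. In the second, $Z(u)$ has the law of $\tilde\zeta(u/2)$. Either way, \eqref{eq:sym} gives $J\ge c\,\Gamma(t)$.

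Let $\mathcal S=\bigcup_{s\le2t}B(Z(s),1)$. If $Z$ hits $B(x,1)$ by time $2t$, then by the strong Markov property it spends expected time at least $J$ in $B(x,2)$ before time $4t$. Integrating over $x$ gives
\begin{equation}\label{eq:sausage}
J\cdot\E\vol\mathcal S\le4t\vol B(0,2).
\end{equation}
Given $g$, the number of nodes that detect the target by time $2t$ is Poisson with mean $\lambda\,\E[\vol\mathcal S\mid g]$. By Jensen's inequality,
\begin{equation}\label{eq:detect}
\pr{\tdet>t}\ge\exp(-\lambda\,\E\vol\mathcal S).
\end{equation}
Together with \eqref{eq:sausage}, this completes the proof.
\end{proof}

\begin{remark}\label{rem:examples}\rm
Inequality \eqref{eq:detect} holds for every motion. Combined with Theorem~\ref{thm:green}(i), it gives the following for a target that does not move. The constants now depend on the motion.
\begin{itemize}
\item Suppose that $\zeta$ has stationary increments, that $\Gamma(\infty)<\infty$, and that $\bigcup_{s\le1}B(\zeta(s),1)$ has finite expected volume. Then $\pr{\tperc>t}=e^{-\Theta(t)}$. This covers straight-line motion whose velocity has a bounded density and a finite mean. It also covers fractional Brownian motion with Hurst index $H>1/d$.
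\item For fractional Brownian motion with $H<1/d$, we have $q(0,u)\le Cu^{-dH}$. By self-similarity, $\E\vol\mathcal S\le Ct^{dH}$ for $t\ge1$. So $\pr{\tperc>t}=\exp(-\Theta(t^{dH}))$.
\end{itemize}
\end{remark}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:hurst}}]
Let $H$ denote the index of a node, and fix $\alpha\in(0,\epsilon_*)$. The nodes with $H>\alpha/d$ have intensity $\lambda(1-\alpha)>\lc$. Their motion satisfies $q(s,u)\le C|u-s|^{-\alpha}$ for $|u-s|\ge1$. Removing the other nodes can only decrease $I$. So Theorem~\ref{thm:best} and Lemma~\ref{lem:capacity} give $I(0,S_n)\ge cn^\alpha$, with $c$ depending on $\alpha$.

Now fix $b\in(\epsilon_*,1)$. Delete the trajectories that have $H\le b/d$ and lie in $Q(0)$ at some time in $S_n$. This rule has deficit $b$ in $Q(0)$ at each time in $S_n$. By the standard bound on the maximum of $n$ Gaussian variables, its cost is at most
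\[
\E\Big[\big(1+2\max_{s\in S_n}|\zeta(s)|_\infty\big)^d;\ H\le b/d\Big]\le Cn^b(\log n)^{d/2}.
\]
Theorem~\ref{thm:best} gives $I(0,S_n)\le n^{b+o(1)}$. Finally, let $\alpha$ and $b$ tend to $\epsilon_*$.
\end{proof}

\begin{remark}\rm
Every value in $[\lc,\infty)$ occurs as $\lambda_{\exp}$. Let a fraction $p\in(0,1]$ of the nodes follow a motion with stationary increments and $\sum_uq(0,u)<\infty$, and let the rest stay fixed. If $\lambda p>\lc$, the moving nodes alone give an exponential tail. If $\lambda p<\lc$, delete the fixed nodes in $Q(0)$. This shows that $V_b(0,S_n)\le1$ for $b=1-p>\epsilon_*$, and so $I(0,S_n)\le C\log^dn$. Thus $\lambda_{\exp}=\lc/p$.
\end{remark}

\begin{remark}\rm
Walls can be much cheaper than sausages, even for a fixed target and stationary ergodic increments. Let $R\ge2$, let $\vartheta$ be uniform on $[0,1)^d$, and let $v\in(0,1)^d$ have $1,v_1,\dots,v_d$ rationally independent. Put $\zeta(s)=R(\{\vartheta+sv\}-\vartheta)$, with fractional parts taken in each coordinate. Each trajectory is dense in a cube of side $R$, so $\pr{\tdet=\infty}\le\exp(-\lambda R^d)$ for $g\equiv0$.

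On the other hand, $w(s)\equiv w(0)+Rsv$ modulo $R\Z^d$, and $|\zeta(s)|_\infty<R$. Suppose that no node starts in $\Lambda(0,4R)$ within distance $2$ of a hyperplane $\{x_i=jR\}$, $j\in\Z$. Then at every time the translates of these hyperplanes by $Rsv$ enclose the origin in a box with empty walls. Hence $\pr{\tperc=\infty}\ge\exp(-CR^{d-1})$.
\end{remark}

\section{Broadcast time}\label{sec:broadcast}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:broadcast}}]
(i) Choose $\ell\in[\log^2N,2\log^2N]$ such that $N/\ell$ is an integer. Call a node or a target \emph{large} at time $s$ if it is joined to a node at supremum distance at least $\ell$ from it. We show that three statements hold w.h.p.

\emph{At each integer time $s<2t$, all large nodes lie in one component.} By Lemma~\ref{lem:super} and a union bound, w.h.p.\ every cube $\Lambda(x,\ell)$ with $x\in\ell\Z^d$ is regular at all these times. As in Section~\ref{sec:blocks}, the main components of these cubes are then all linked. A large node is within supremum distance $\ell/2$ of some center $x$. Its component inside $\Lambda(x,\ell)$ has diameter at least $\ell/2-1$, so it is the main one.

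\emph{Every node is large at some integer time in $[0,t)$ and at some integer time in $[t,2t)$.} The proof of the lower bound in Theorem~\ref{thm:best} applies on the torus, with ``large'' in place of ``connected'', after one change. Use only the sites in the square of radius $\lceil\ell\rceil+2$ about the origin of $\Z^2$, and declare all other sites good. The blocks used then lie in a cube of side less than $N$. If the target is attached but not large, no good path leads from the origin to the boundary of the square. So there is again a witness $\gamma$, and it lies in the square.

Lemma~\ref{lem:capacity} also holds on the torus, with $q_N$ in place of $q$. Hence any given target fails to be large at all of $t$ consecutive integer times with probability at most $\exp(-ct/\Gamma_N(t))$. By the Mecke formula, the expected number of nodes that violate our statement is at most $2\lambda N^d\exp(-ct/\Gamma_N(t))$. This tends to $0$ if the constant $C$ in the theorem is large enough.

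\emph{For each integer $s<2t$, some node is large at both times $s$ and $s+1$.} Let $X$ count such nodes. At a single time, a given target is large with probability at least the percolation probability in $\R^d$. The Mecke formula and the Harris inequality therefore give $\E X\ge cN^d$.

Adding a trajectory $w$ changes $X$ by at most one plus the number of nodes within supremum distance $\ell+2$ of $w$ at time $s$ or at time $s+1$. By the Poincar\'e inequality, $\operatorname{Var}X\le C\ell^{2d}N^d$. So $\pr{X=0}\le C\ell^{2d}N^{-d}$, and a union bound over $s$ proves the statement.

When all three statements hold, the source is large at some time $s<t$. From then until time $2t-1$, every large node has the message. Each node is large at some time in $[t,2t)$, so $\tbroad\le2t$.

(ii) Let $X$ now count the nodes that are isolated at all of the times $0,\dots,t-1$. Projecting to the torus does not increase the volume of a sausage. With $c=1/(4\lambda)$, the Mecke formula and Jensen's inequality give $\E X\ge\lambda N^{d-1/4}$.

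At any time, isolated nodes are at mutual distance more than $1$, so a unit ball contains a bounded number of them. Adding a trajectory therefore changes $X$ by at most $Ct$. The Poincar\'e inequality gives
\[
\operatorname{Var}X\le Ct^2N^d\le CN^{d+1/2}=o\big((\E X)^2\big).
\]
Hence $X\ge2$ w.h.p. One of these nodes is not the source, and it does not have the message at time $t-1$.
\end{proof}

\begin{remark}\label{rem:broadcast}\rm
We have $q_N(0,u)\le q(0,u)+\pr{|\zeta(u)|\ge N/2-1}$. If $\E|\zeta(1)|^\delta<\infty$ for some $\delta\in(0,1]$, it follows that
\[
\Gamma_N(t)\le\sum_{u<t}q(0,u)+Ct^2N^{-\delta}.
\]
The volume in Theorem~\ref{thm:broadcast}(ii) is always at most $Ct$. This proves the claim made after that theorem. In the same way, Remark~\ref{rem:examples} gives $\tbroad=\Theta((\log N)^{1/(dH)})$ w.h.p.\ for fractional Brownian motion with $H<1/d$. For planar Brownian motion, \eqref{eq:sausage} gives $\tbroad=\Theta(\log N\log\log N)$ w.h.p.
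\end{remark}

\appendix
\section{Standard results}

We use two facts about static random geometric graphs. Given a point process and a connection distance $\rho\le1$, consider the graph on the points that lie in $\Lambda(x,L)$. Call the cube \emph{regular} if this graph has a component that comes within distance $\rho$ of every face, and all its other components have diameter less than $L/4$. The first of these is the \emph{main} component.

\begin{lemma}[{\cite{PP}, \cite[Chapter 10]{Pen}}]\label{lem:super}
Suppose that $\lambda'\rho^d>\lc$. There are $c,L_0>0$ such that, for a Poisson process of intensity $\lambda'$ and all $L\ge L_0$, the cube $\Lambda(x,L)$ is regular with probability at least $1-e^{-cL}$.
\end{lemma}

\begin{lemma}[{\cite{MR}, \cite[Chapter 10]{Pen}}]\label{lem:sub}
Suppose that $\lambda''<\lc$. There are $c,C>0$ with the following property. For a Poisson process of intensity at most $\lambda''$ on $\Lambda(x,R)$, with connection distance $1$, the probability that some path inside $\Lambda(x,R)$ leads from $\Lambda(x,2)$ to the complement of $\Lambda(x,R-1)$ is at most $Ce^{-cR}$.
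\end{lemma}

We also use three facts about a Poisson process $\Pi$ of $\sigma$-finite intensity $\nu$; see~\cite{LP}.
\begin{itemize}
\item The \emph{Harris inequality}: two increasing events, or two decreasing events, are positively correlated.
\item The \emph{Mecke formula}: $\E\sum_{w\in\Pi}f(w,\Pi)=\int\E f(w,\Pi+\delta_w)\,d\nu(w)$ for measurable $f\ge0$.
\item The \emph{Poincar\'e inequality}: $\operatorname{Var}f(\Pi)\le\int\E\big(f(\Pi+\delta_w)-f(\Pi)\big)^2\,d\nu(w)$ for square-integrable $f$.
\end{itemize}

\end{document}
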